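\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title[Hankel multipliers of Laplace transform type]{A short proof of the weak type $(1,1)$ inequality for Hankel multipliers of Laplace transform type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Betancor, Castro and Curbelo that multidimensional Hankel multipliers of Laplace transform type are of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, for all indices $\lambda_j>-1/2$. It rests on one inequality for the time derivative of the heat kernel and uses no Calder\'on--Zygmund theory.
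\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 1$ and $\lambda_1,\dots,\lambda_n>-1/2$, and give $(0,\infty)^n$ the measure $d\mu(x)=\prod_{j=1}^n x_j^{2\lambda_j}dx$. All Lebesgue spaces and norms refer to $\mu$, unless another space is indicated. The Hankel transform of $f\in C_c^\infty((0,\infty)^n)$ is
$$
h(f)(x)=\int_{(0,\infty)^n}\prod_{j=1}^n (x_jy_j)^{-\nu_j}J_{\nu_j}(x_jy_j)\,f(y)\,d\mu(y),\qquad \nu_j=\lambda_j-\tfrac12,
$$
with $J_\nu$ the usual Bessel function. It extends to a unitary operator on $L^2$ equal to its own inverse (see \cite{BS}). Every bounded function $m$ on $(0,\infty)^n$ therefore defines a bounded operator $T^mf=h(m\,h(f))$ on $L^2$.

The transform $h$ turns the Bessel operator
$$
\Delta=-\sum_{j=1}^n\Big(\frac{\partial^2}{\partial x_j^2}+\frac{2\lambda_j}{x_j}\frac{\partial}{\partial x_j}\Big)
$$
into multiplication by $|y|^2$, so we write $M(\Delta)$ for $T^m$ when $m(y)=M(|y|^2)$. In the terminology of Stein \cite[p.~121]{St}, such an $m$ is of Laplace transform type if
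\begin{equation}\label{LT}
M(z)=z\int_0^\infty e^{-tz}\phi(t)\,dt,\quad z>0,\qquad\text{with }\phi\in L^\infty(0,\infty).
\end{equation}

Our purpose is to give a new proof of the following result of Betancor, Castro and Curbelo \cite[Theorem 1.1]{BCC}.

\begin{Th}\label{multiplier}
For all $\lambda_1,\dots,\lambda_n>-1/2$ and every $m$ of Laplace transform type, $T^m$ extends to a bounded operator on $L^p$ for each $1<p<\infty$, and to a bounded operator from $L^1$ into $L^{1,\infty}$.
\end{Th}

The case $n=1$ was studied in \cite{BMR}. The proof in \cite{BCC} writes $T^m$ as a principal value integral, compares it near the diagonal with a Euclidean singular integral, and treats the remaining regions one by one. Later, Betancor, Castro and Nowak \cite{BCN} (for $\lambda_j\ge0$) and Castro and Szarek \cite{CS} (for all indices) proved size and gradient estimates that make $T^m$ a Calder\'on--Zygmund operator on a space of homogeneous type. As noted in \cite{CS}, the theorem can also be deduced from Sikora's general multiplier theorem \cite{Si}, which rests on a variant of Calder\'on--Zygmund theory. For H\"ormander type theorems in this setting see \cite{DPW} and \cite{KP}.

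The proof in Section 2 needs no doubling property, covering argument, maximal function or spatial regularity of kernels. Let $T_\varepsilon$ be the operator obtained by restricting the integral in \eqref{LT} to $t>\varepsilon$. We find an average $P$ of the heat semigroup such that
$$
|T_\varepsilon(I-P)u|\le B\,Pu,\qquad u\ge0,
$$
with $B$ independent of $\varepsilon$ (Proposition \ref{domination}). Given $f\ge0$ and $\gamma>0$, finitely many steps of an explicit recursion give $f=g+(I-P)u$, where $\|g\|_2^2\le4\gamma\|f\|_1$, $u\ge0$, and $Pu\le\gamma$ outside a set of measure at most $\|f\|_1/\gamma$ (Proposition \ref{decomposition}). Chebyshev's inequality then gives the weak type estimate. This proves Theorem \ref{multiplier} in full. We do not reprove the additional principal value formula of \cite{BCC} or the weighted inequalities of \cite{BCN,CS}.

Several ideas are borrowed. The recursion is the filling scheme of Chacon and Ornstein \cite{CO}; see also Hopf \cite{Ho}. Replacing the Calder\'on--Zygmund decomposition by an obstacle decomposition for a fractional Laplacian is the idea that Ouyang, Spector and Stockdale \cite{OSS} used for the Riesz transforms, and our $I-P$ is a multiple of a truncated $\Delta^{1/2}$. Their decomposition was extended to sub-Markovian semigroups in \cite{CJLL}, and He \cite{He} uses obstacle decompositions to study imaginary powers and the holomorphic calculus on $L^p(\ell^q)$. Proposition \ref{decomposition} is a finite-step variant of Wang's fixed point construction on graphs \cite[Proposition 3.2]{Wa}. The principle that pointwise domination can replace locality in such arguments appears in Ba\~nuelos, Hormozi and Volberg \cite[Theorem 3.4]{BHV}. Estimating $T(I-P)$, with $P$ an approximate identity, instead of differences of the kernel of $T$ is the method of Duong and McIntosh \cite{DM}. What we add is the choice of $P$ and the domination in Proposition \ref{domination}. No result from the papers in this paragraph is assumed.

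The heat semigroup $W_t=e^{-t\Delta}$ is given on $L^2$ by $W_tf(x)=\int W_t(x,y)f(y)\,d\mu(y)$, where, by Weber's formula \cite[p.~395]{W},
\begin{equation}\label{kernel}
W_t(x,y)=\prod_{j=1}^n\frac{(x_jy_j)^{-\nu_j}}{2t}\,I_{\nu_j}\Big(\frac{x_jy_j}{2t}\Big)e^{-(x_j^2+y_j^2)/4t}.
\end{equation}
Here $I_\nu(z)=\sum_{k\ge0}(z/2)^{2k+\nu}/(k!\,\Gamma(k+\nu+1))$ is the modified Bessel function. The kernel is positive and symmetric, and termwise integration of this series gives the classical identity
\begin{equation}\label{mass}
\int_{(0,\infty)^n} W_t(x,y)\,d\mu(x)=1,\qquad t>0,\ y\in(0,\infty)^n.
\end{equation}

The choice $\phi(t)=t^{-i\beta}/\Gamma(1-i\beta)$ in \eqref{LT} gives $M(z)=z^{i\beta}$. Hence, as in \cite{BCC}, the theorem covers imaginary powers.

\begin{Cor}
For every real $\beta$, the operator $\Delta^{i\beta}$ is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$.
\end{Cor}

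Apart from its power series, we need two facts about $I_\nu$, $\nu>-1$ (see \cite[Chapter 5]{L}):
\begin{equation}\label{I1}
\frac{d}{dz}\big(z^{-\nu}I_\nu(z)\big)=z^{-\nu}I_{\nu+1}(z),\qquad z>0,
\end{equation}
and
\begin{equation}\label{I2}
I_\nu(z)=\frac{e^z}{\sqrt{2\pi z}}\big(1+O(1/z)\big),\qquad z\to\infty.
\end{equation}

Since $h$ is a unitary involution, the map $M\mapsto M(\Delta)$ is multiplicative, $M(\Delta)^*=\overline M(\Delta)$, and $\|M(\Delta)f\|_2\le\sup|M|\,\|f\|_2$. If $M_k\to M$ pointwise and boundedly on $(0,\infty)$, then $M_k(\Delta)f\to M(\Delta)f$ in $L^2$, by dominated convergence. Inequalities between elements of $L^2$ are meant almost everywhere. All integrals of $L^2$-valued functions below converge absolutely in norm, so they commute with $h$ and can be evaluated pointwise almost everywhere.

\section{Proof of Theorem \ref{multiplier}}

We may assume that $|\phi|\le1$. The first lemma is the only place where the form of the heat kernel matters.

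\begin{Lem}\label{heat}
There is a constant $A$, depending only on $\lambda_1,\dots,\lambda_n$, such that
$$
|\Delta W_tf|\le \frac At\,W_{2t}|f|,\qquad t>0,\ f\in L^2 .
$$
\end{Lem}

\begin{proof}
For $\nu>-1$ put $F_\nu(z)=e^{-z}z^{-\nu}I_\nu(z)>0$. By \eqref{I1},
$$
\frac{zF_\nu'(z)}{F_\nu(z)}=z\Big(\frac{I_{\nu+1}(z)}{I_\nu(z)}-1\Big),\qquad z>0.
$$
This continuous function is bounded near $0$ by the power series, and near $\infty$ by \eqref{I2}. Thus $c_\nu=\sup_{z>0}|\nu+1+zF_\nu'(z)/F_\nu(z)|$ is finite. Let $c=1+\sum_{j}c_{\nu_j}$.

Fix $x,y$ and rewrite \eqref{kernel} as
$$
W_t(x,y)=e^{-q}R(t),\qquad q=\frac{|x-y|^2}{4t},\qquad R(t)=\prod_{j=1}^n(2t)^{-\nu_j-1}F_{\nu_j}\Big(\frac{x_jy_j}{2t}\Big).
$$
Logarithmic differentiation gives $|R'(t)/R(t)|\le c/t$, whence $R(t)\le2^cR(2t)$. Since $W_{2t}(x,y)=e^{-q/2}R(2t)$ and $qe^{-q/2}\le1$, we get
\begin{equation}\label{dt}
|t\,\partial_tW_t(x,y)|\le(c+q)e^{-q}R(t)\le A\,W_{2t}(x,y),\qquad A=2^c(c+1).
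\end{equation}
Consequently, by Tonelli's theorem,
$$
\frac{|W_{t+\delta}f-W_tf|}{\delta}\le\frac A\delta\int_t^{t+\delta}W_{2s}|f|\,\frac{ds}{s},\qquad\delta>0.
$$
As $\delta\to0^+$, the two sides converge in $L^2$ to the two sides of the stated inequality.
\end{proof}

Now fix $\varepsilon>0$ and define
$$
T_\varepsilon=M_\varepsilon(\Delta),\qquad M_\varepsilon(z)=z\int_\varepsilon^\infty e^{-tz}\phi(t)\,dt,\qquad
Pf=\frac{\sqrt\varepsilon}{2}\int_\varepsilon^\infty W_sf\,\frac{ds}{s^{3/2}} .
$$
Since $|M_\varepsilon|\le1$, the operator $T_\varepsilon$ is a contraction on $L^2$. The weight defining $P$ has total mass one. So $P$ preserves positivity and, by \eqref{mass}, it preserves the integral of nonnegative functions. Moreover $P=\rho(\Delta)$, where
$$
\rho(z)=\frac{\sqrt\varepsilon}{2}\int_\varepsilon^\infty e^{-sz}\frac{ds}{s^{3/2}}\in(0,1),\qquad z>0.
$$
Hence $P^kf\to0$ in $L^2$ as $k\to\infty$, for every $f\in L^2$.

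The weight $s^{-3/2}$ was chosen because it reappears when $T_\varepsilon(I-P)$ is estimated.

\begin{Prop}\label{domination}
Let $B=16\sqrt2\,A^2$. For every nonnegative $u\in L^2$,
$$
|T_\varepsilon(I-P)u|\le B\,Pu .
$$
\end{Prop}

\begin{proof}
Let $\omega(s)=\min\{1,\sqrt{\varepsilon/s}\}$. Then $\rho(z)=-\int_0^\infty e^{-sz}\omega'(s)\,ds$, and integration by parts gives
$$
1-\rho(z)=z\int_0^\infty e^{-sz}\omega(s)\,ds .
$$
A product of Laplace transforms is the Laplace transform of the convolution, so
$$
M_\varepsilon(z)(1-\rho(z))=\int_\varepsilon^\infty z^2e^{-tz}\psi(t)\,dt,\qquad \psi(t)=\int_\varepsilon^t\phi(r)\,\omega(t-r)\,dr .
$$
Here $|\psi(t)|\le\int_0^t\sqrt{\varepsilon/s}\,ds=2\sqrt{\varepsilon t}$. Next, $\Delta^2W_t=(\Delta W_{t/2})^2$, and two applications of Lemma \ref{heat} give
$$
|\Delta^2W_tu|\le\frac{2A}{t}\,W_t|\Delta W_{t/2}u|\le\frac{4A^2}{t^2}\,W_{2t}u .
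$$
The integral $\int_\varepsilon^\infty\psi(t)\Delta^2W_tu\,dt$ therefore converges absolutely in $L^2$. Taking Hankel transforms shows that it equals $T_\varepsilon(I-P)u$. Thus
$$
|T_\varepsilon(I-P)u|\le8A^2\sqrt\varepsilon\int_\varepsilon^\infty W_{2t}u\,\frac{dt}{t^{3/2}}
=8\sqrt2\,A^2\sqrt{\varepsilon}\int_{2\varepsilon}^\infty W_su\,\frac{ds}{s^{3/2}}\le B\,Pu ,
$$
as claimed.
\end{proof}

The next statement takes the place of the Calder\'on--Zygmund decomposition.

\begin{Prop}\label{decomposition}
Let $f\in L^1\cap L^2$ be nonnegative and let $\gamma>0$. There are $g,u\in L^2$, with $u\ge0$, such that
$$
f=g+(I-P)u,\qquad \|g\|_2^2\le4\gamma\|f\|_1,\qquad \mu\{Pu>\gamma\}\le\frac{\|f\|_1}{\gamma}.
$$
\end{Prop}

\begin{proof}
We may assume $f\ne0$. Define
$$
u_0=0,\qquad u_{k+1}=(f+Pu_k-\gamma)^+ .
$$
Since $0\le u_{k+1}\le f+Pu_k$, every $u_k$ belongs to $L^1\cap L^2$. The function $s\mapsto(s-\gamma)^+$ is nondecreasing and $1$-Lipschitz. So $u_k\ge u_{k-1}$ implies $0\le u_{k+1}-u_k\le P(u_k-u_{k-1})$. Starting from $0\le u_1\le f$, we obtain by induction
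$$
0\le u_{k+1}-u_k\le P^kf,\qquad k\ge0.
$$
Fix $k$ so large that $\|P^kf\|_2^2\le\gamma\|f\|_1$, and put
$$
v=\min\{f+Pu_k,\gamma\}=f+Pu_k-u_{k+1}.
$$
Then $0\le v\le\gamma$. Also $\|v\|_1\le\|f\|_1$, because $\int Pu_k\,d\mu=\int u_k\,d\mu\le\int u_{k+1}\,d\mu$. Hence $\|v\|_2^2\le\gamma\|f\|_1$.

Take $u=u_k$ and $g=v+(u_{k+1}-u_k)$. Then $f=g+(I-P)u$ and
$$
\|g\|_2\le\|v\|_2+\|P^kf\|_2\le2\sqrt{\gamma\|f\|_1}.
$$
Finally, $v=\gamma$ on $\{Pu>\gamma\}$, so $\gamma\,\mu\{Pu>\gamma\}\le\|v\|_1\le\|f\|_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{multiplier}]
Let $f,\gamma,g,u$ be as in Proposition \ref{decomposition}. By Proposition \ref{domination}, $|T_\varepsilon f|\le|T_\varepsilon g|+B\,Pu$. Chebyshev's inequality gives
\begin{align*}
\mu\{|T_\varepsilon f|>(1+B)\gamma\}&\le\mu\{|T_\varepsilon g|>\gamma\}+\mu\{Pu>\gamma\}\\
&\le\frac{\|g\|_2^2}{\gamma^2}+\frac{\|f\|_1}{\gamma}\le\frac{5\|f\|_1}{\gamma}.
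\end{align*}
The constant $B$ does not depend on $\varepsilon$. As $\varepsilon\to0^+$, $M_\varepsilon\to M$ pointwise and boundedly. So $T_\varepsilon f\to T^mf$ in $L^2$, and almost everywhere along a sequence. By Fatou's lemma, $T^mf$ satisfies the same estimate.

An arbitrary $f\in L^1\cap L^2$ can be written as $f_1-f_2+i(f_3-f_4)$, with nonnegative $f_j\in L^1\cap L^2$ and $\sum_j\|f_j\|_1\le2\|f\|_1$. Applying the estimate to each $f_j$, with $(1+B)\gamma=\sigma/4$, we find
\begin{equation}\label{weak}
\mu\{|T^mf|>\sigma\}\le\frac{40(1+B)}{\sigma}\,\|f\|_1,\qquad\sigma>0.
\end{equation}
By density, $T^m$ extends to a bounded operator from $L^1$ into $L^{1,\infty}$.

Marcinkiewicz interpolation between \eqref{weak} and the $L^2$ bound shows that $T^m$ is bounded on $L^p$ for $1<p\le2$. The adjoint $T^{\overline m}$ is given by \eqref{LT} with $\overline\phi$ in place of $\phi$, so the range $2<p<\infty$ follows by duality.
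\end{proof}

\begin{Rem}
The same argument gives a constant that grows polynomially with the dimension. Put $\kappa=1+1/c\in(1,2]$. In the proof of Lemma \ref{heat} we have $R(t)\le\kappa^cR(\kappa t)\le eR(\kappa t)$, so \eqref{dt} can be replaced by
$$
|t\,\partial_tW_t(x,y)|\le e\,(c+q)e^{-q/(c+1)}W_{\kappa t}(x,y)\le e\,(c+1)\,W_{\kappa t}(x,y).
$$
With $W_{\kappa t}$ in place of $W_{2t}$, the proof of Proposition \ref{domination} gives $B=16\sqrt\kappa\,e^2(c+1)^2$. The weak type $(1,1)$ norm of $T^m$ is thus at most an absolute constant times $c^2\|\phi\|_{L^\infty(0,\infty)}$. When all the $\lambda_j$ equal a fixed number and $|\phi|\le1$, this is $O(n^2)$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{BCC} J.J. Betancor, A.J. Castro and J. Curbelo, \emph{Hankel multipliers of Laplace transform type}, arXiv:1003.0403.

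\bibitem{BCN} J.J. Betancor, A.J. Castro and A. Nowak, \emph{Calder\'on--Zygmund operators in the Bessel setting}, Monatsh. Math. \textbf{167} (2012), 375--403; arXiv:1012.5638.

\bibitem{BMR} J.J. Betancor, T. Mart\'{\i}nez and L. Rodr\'{\i}guez-Mesa, \emph{Laplace transform type multipliers for Hankel transforms}, Canad. Math. Bull. \textbf{51} (2008), 487--496.

\bibitem{BS} J.J. Betancor and K. Stempak, \emph{Relating multipliers and transplantation for Fourier--Bessel expansions and Hankel transform}, Tohoku Math. J. \textbf{53} (2001), 109--129.

\bibitem{CS} A.J. Castro and T.Z. Szarek, \emph{Calder\'on--Zygmund operators in the Bessel setting for all possible type indices}, Acta Math. Sin. (Engl. Ser.) \textbf{30} (2014), 637--648; arXiv:1110.5659.

\bibitem{CO} R.V. Chacon and D.S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. \textbf{4} (1960), 153--160.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

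\bibitem{DM} X.T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana \textbf{15} (1999), 233--265.

\bibitem{DPW} J. Dziuba\'nski, M. Preisner and B. Wr\'obel, \emph{Multivariate H\"ormander-type multiplier theorem for the Hankel transform}, arXiv:1110.2348.

\bibitem{He} D. He, \emph{Holomorphic calculus on $L^p(\ell^q)$ with optimal angle}, arXiv:2611.07430.

\bibitem{Ho} E. Hopf, \emph{On the ergodic theorem for positive linear operators}, J. Reine Angew. Math. \textbf{205} (1960), 101--106.

\bibitem{KP} E. Kania and M. Preisner, \emph{Sharp multiplier theorem for multidimensional Bessel operators}, arXiv:1806.01060.

\bibitem{L} N.N. Lebedev, \emph{Special functions and their applications}, Dover, New York, 1972.

\bibitem{OSS} Y. Ouyang, D. Spector and C.B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

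\bibitem{Si} A. Sikora, \emph{Multivariable spectral multipliers and analysis of quasielliptic operators on fractals}, Indiana Univ. Math. J. \textbf{58} (2009), 317--334.

\bibitem{St} E.M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{Wa} Z. Wang, \emph{Endpoint Riesz transforms on normalized graphs}, arXiv:2609.28531.

\bibitem{W} G.N. Watson, \emph{A treatise on the theory of Bessel functions}, Cambridge University Press, 1966.

\end{thebibliography}

\end{document}
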